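\documentclass[conference,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Capacity Theorems\\ for Bursty Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the capacity theorems of Villacr\'es, Koch, Sezgin, and Vazquez-Vilar for the linear deterministic interference channel whose cross links switch on and off at random. Two elementary lemmas carry the argument. The converse lemma counts the correctly decoded message pairs and applies the Cauchy--Schwarz inequality once. The achievability lemma builds a zero-error binary linear code one vector at a time, using the fact that no vector space is a union of two proper subspaces. Neither lemma distinguishes between interference regions, and neither uses information measures or random coding. In the quasi-static setup, they yield the whole opportunistic sum capacity region under local and under global channel-state information (CSI). In the ergodic setup, they yield the exact sum capacity under global CSI, for which only bounds had been given at moderate and strong interference.
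\end{abstract}

\section{Introduction}

A wireless link is often disturbed by its neighbor only part of the time, and a code designed for permanent interference then wastes the quiet periods. The \emph{bursty interference channel (IC)} models this situation by attaching a random on/off state to each cross link. It is usually studied in the \emph{linear deterministic model (LDM)} of Avestimehr, Diggavi, and Tse \cite{ADT}. When the cross links are always on, the capacity of the LDM follows from the work of El Gamal and Costa \cite{EGC}; see also Bresler and Tse \cite{BT}.

Khude \emph{et al.} \cite{KPV1,KPV2} considered states that remain fixed during a codeword. They asked how much extra data a receiver can obtain when it happens to be free of interference. Mishra \emph{et al.} \cite{MWD} extended this question to several carriers, and Wang \emph{et al.} \cite{WSDV} studied states that change over time. Villacr\'es \emph{et al.} \cite{VKSV} treated both setups under three levels of \emph{channel-state information (CSI)}. They characterized the opportunistic sum capacity region of the quasi-static channel \cite[Ths.~3, 6, 7]{VKSV} and bounded the sum capacity of the ergodic channel \cite[Ths.~4, 5, 8--11]{VKSV}.

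The quasi-static converse in \cite{VKSV} uses the Verd\'u--Han lemma \cite{VH} and a state-by-state analysis of sup-entropy rates. A shorter known route uses Fano's inequality and genie signals \cite{EGC,KPV2,MWD}. On the achievability side, the proofs in \cite{VKSV,MWD} lay out the signal levels separately for each range of interference strengths. For moderate and strong interference, they also call on a coding theorem for the non-bursty IC \cite{HK,JV}. The closest proof without such case distinctions is that of Xu \emph{et al.} \cite{XZGH}, which covers general linear deterministic ICs without states or opportunistic messages. It uses random precoding matrices, seven rank conditions per receiver, and Fourier--Motzkin elimination.

\subsection{Contributions}

We prove Theorems~1--11 of \cite{VKSV}, with the single-user bounds that are left implicit there made explicit (see Remarks~\ref{rem:vsi} and~\ref{rem:single}). The ingredients are as follows.

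\begin{itemize}
\item \emph{One counting converse (Lemma~\ref{lem:count}).} Its bounds are those of El Gamal and Costa \cite{EGC}, and its second inequality is the classical genie argument, as in \cite{XZGH}, phrased as a count. For the third inequality, we write the number of correctly decoded message pairs as an inner product and bound the two norms. The proof is about as long as the one based on Fano's inequality. However, it needs no entropies and no limits, and it gives a strong converse.

\item \emph{One code (Lemma~\ref{lem:code}).} A single greedy rule replaces the level layouts, the coding theorem for the non-bursty IC, time sharing, and the elimination step. The division into private and common signals is due to Han and Kobayashi \cite{HK} and appears in linear form in \cite{BT,XZGH}. Choosing coding vectors one at a time outside given subspaces is familiar from network coding \cite{Jaggi}. Here each receiver forbids only one subspace, so the binary field suffices.

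\item \emph{Exact ergodic sum capacity under global CSI (Theorem~\ref{th:erg-global}).} The same two lemmas show that the converse of \cite[Th.~8]{VKSV} is tight whenever the interference is not very strong. For equal direct and cross gains, the formula is that of Sun, Geng, and Jafar \cite{SGJ}. The general formula could also be obtained by applying \cite{EGC} to blocks of channel uses, but our proof does not use \cite{EGC}.
\end{itemize}

The quasi-static results and Theorem~\ref{th:erg-global} rely on no outside coding theorem or converse. The two remaining results, on the ergodic channel with local CSI, also use Fano's inequality and the capacity of the binary erasure channel. We do not treat the numerically optimized rates of \cite[Sec.~IV]{VKSV} or the feedback theorem quoted there from \cite{WSDV}.

Section~\ref{sec:model} describes the model. Sections~\ref{sec:local} and~\ref{sec:global} state the results for local and global CSI, and Section~\ref{sec:summary} summarizes them. Appendices~\ref{app:qs} and~\ref{app:erg} derive the theorems from the two lemmas, which are proved in Appendices~\ref{app:count} and~\ref{app:code}.

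\subsection{Notation}

Vector spaces are over $\mathbb{F}_2$, and $\oplus$ is their addition. Sets and subspaces are written in calligraphic font. We put $(x)^+=\max\{x,0\}$. Whenever $i$ denotes a user, $j=3-i$ denotes the other one. The matrix $\mathsf{S}_u$ moves the top $u$ entries of a vector in $\mathbb{F}_2^q$ to the lowest $u$ positions and sets the other positions to zero. A message of rate $r$ sent over $N$ channel uses consists of $\lfloor Nr\rfloor$ uniform bits.

\section{System Model}\label{sec:model}

Let $n_d\ge1$ and $n_c\ge0$ be the integer direct and cross gains, and let $q=\max\{n_d,n_c\}$. A codeword of length $N=KT$ consists of $K$ blocks of $T$ channel uses. In block $k$, the inputs and outputs lie in $\mathbb{F}_2^{q\times T}$ and satisfy
\begin{equation}
Y_{i,k}=\mathsf{S}_{n_d}X_{i,k}\oplus B_{i,k}\mathsf{S}_{n_c}X_{j,k},\qquad i=1,2.
\end{equation}
The state pairs $\mathbf{B}_k=(B_{1,k},B_{2,k})$ are i.i.d.\ over $k$ and independent of the messages, and each $B_{i,k}$ is Bernoulli with parameter $p$. The two states are either \emph{independent} or \emph{fully correlated}, meaning that $B_{1,k}=B_{2,k}$. There are three levels of non-causal CSI:
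\begin{enumerate}
\item local CSIR: receiver $i$ knows $B_i^K$, and the transmitters know no states;
\item local CSIRT: receiver $i$ and transmitter $i$ know $B_i^K$;
\item global CSIRT: every node knows $\mathbf{B}^K$.
\end{enumerate}

We use the abbreviations
\begin{equation}
\sigma=q+(n_d-n_c)^+,\qquad e=\max\{n_d-n_c,\,n_c\}
\end{equation}
and
\begin{equation}
C_{00}=2n_d,\qquad C_{01}=C_{10}=\min\{2n_d,\sigma\},\qquad C_{11}=\min\{2n_d,\sigma,2e\}.
\end{equation}
Since $\sigma=n_d+(n_d-n_c)$ if $n_c\le n_d$, and $\sigma=e$ otherwise, we always have
\begin{equation}\label{eq:sigma}
n_d\le\sigma\le n_d+e .
\end{equation}
With $\alpha=n_c/n_d$, the regions of very weak, weak, moderate, strong, and very strong interference (VWI, WI, MI, SI, VSI) are separated by $\alpha=\frac12,\frac23,1,2$. We need them only for comparisons with \cite{VKSV}. Note that $\sigma\le2n_d$ if, and only if, $\alpha\le2$.

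\subsection{Quasi-Static Channel}

Here $K=1$ and $T=N$. Let $V_i$ be the CSI of receiver $i$, so $V_i=B_i$ for local CSI and $V_i=\mathbf{B}$ for global CSI.

\begin{definition}[Opportunistic rates]
Transmitter $i$ holds a worst-case message $W_i$ of rate $R_i$. For each value $v$ of $V_i$, it also holds an opportunistic message $\Delta W_i(v)$ of rate $\Delta R_i(v)$, where $\Delta R_i(1)=0$ for local CSI and $\Delta R_i(11)=0$ for global CSI. All messages are independent. Each codeword is a function of the messages and the CSI of its transmitter. Receiver $i$ estimates $(W_i,\Delta W_i(V_i))$ from $(Y_i,V_i)$. The rates are \emph{achievable} if, for both $i$ and every $v$ of positive probability, its error probability given $V_i=v$ can be made to vanish as $N\to\infty$.
\end{definition}

We write $R=R_1+R_2$ and, for global CSI, $\Delta R(\mathbf{b})=\Delta R_1(\mathbf{b})+\Delta R_2(\mathbf{b})$. A tuple containing such sums is achievable if some division of the sums between the users is achievable. All rates are nonnegative.

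\subsection{Ergodic Channel}

Here $T$ is fixed and $K\to\infty$.

\begin{definition}[Ergodic sum capacity]
Transmitter $i$ encodes one message $W_i$ of rate $R_i$ using its CSI, and receiver $i$ estimates $W_i$ from its outputs and its CSI. The sum capacity $C$ is the supremum of the sum rates $R=R_1+R_2$ for which both error probabilities can be made to vanish.
\end{definition}

\subsection{The Worst-Case Sum Capacity}

\begin{theorem}[Worst-case sum capacity; {\cite[Ths.~1, 2]{VKSV}}]\label{th:worst}
For each level of CSI, and for independent or fully correlated states, the largest achievable worst-case sum rate of the quasi-static channel is $C_{00}$ if $p=0$ and $C_{11}$ if $0<p\le1$.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:qs-conv} and~\ref{app:qs-local}. The case $p=1$ is the non-bursty IC.
\end{IEEEproof}

\begin{remark}\label{rem:vsi}
The definitions of $C_{01}$, $C_{10}$, and $C_{11}$ include the term $2n_d$, which some statements in \cite{VKSV} omit. This matters only for VSI, where all four numbers $C_{\mathbf{b}}$ equal $2n_d$ and interference costs nothing. For the same reason, the ergodic rates of \cite[Th.~5]{VKSV} must be read for $\alpha\le2$.
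\end{remark}

\section{Local CSIR and Local CSIRT}\label{sec:local}

\subsection{Quasi-Static Channel}

\begin{theorem}[Opportunistic sum capacity for local CSI; {\cite[Th.~3]{VKSV}}]\label{th:qs-local}
Let $0<p<1$. Assume either independent states with local CSIR or local CSIRT, or fully correlated states with local CSIR. Then $(R,\Delta R_1(0),\Delta R_2(0))$ is achievable if, and only if,
\begin{align}
R&\le 2e, \label{eq:L1}\\
R+\Delta R_1(0)+\Delta R_2(0)&\le 2n_d, \label{eq:L2}\\
R+\Delta R_i(0)&\le\sigma,\qquad i=1,2, \label{eq:L3}\\
\Delta R_i(0)&\le n_d,\qquad i=1,2. \label{eq:L4}
\end{align}
Every such tuple is achieved with zero error and without CSI at the transmitters.
\end{theorem}
\begin{IEEEproof}
The converse is in Appendix~\ref{app:qs-conv}, and achievability is in Appendix~\ref{app:qs-local}.
\end{IEEEproof}

\begin{remark}\label{rem:single}
Inequalities \eqref{eq:L1}--\eqref{eq:L3} are equivalent to those printed in \cite[Th.~3]{VKSV}. The single-user bound \eqref{eq:L4} has to be added. For $n_c<n_d$, the tuple $(0,\sigma,0)$ satisfies \eqref{eq:L1}--\eqref{eq:L3}, yet it asks one link to carry more than $n_d$ bits per channel use. At the maximal worst-case rate $R=C_{11}$, which is the case tabulated in \cite{VKSV}, the bound is inactive by \eqref{eq:Z} below.
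\end{remark}

\subsection{Ergodic Channel}

\begin{theorem}[Converse bounds for local CSI; {\cite[Th.~4]{VKSV}}]\label{th:erg-conv}
For local CSIR, and for local CSIRT with independent states,
\begin{equation}\label{eq:E1}
C\le\frac{2}{1+p}\bigl[(1-p)n_d+p\sigma\bigr].
\end{equation}
For local CSIR, we also have
\begin{equation}\label{eq:E2}
C\le\begin{cases}2(1-2p)n_d+2p\sigma,&p\le\frac12,\\ 2(1-p)\sigma+2(2p-1)e,&p>\frac12.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:erg-conv}. Both bounds go back to Wang \emph{et al.} \cite{WSDV}.
\end{IEEEproof}

\begin{theorem}[Achievability bounds for local CSIR; {\cite[Th.~5]{VKSV}}]\label{th:erg-ach}
For $\alpha\le2$ and local CSIR,
\begin{equation}\label{eq:E3}
C\ge\begin{cases}2(1-2p)n_d+2p\sigma,&p\le\frac12,\\ \min\{\sigma,\ 2(1-p)\sigma+2(2p-1)e\},&p>\frac12.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
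See Appendix~\ref{app:erg-ach}.
\end{IEEEproof}

\section{Global CSIRT}\label{sec:global}

\subsection{Quasi-Static Channel}

\begin{theorem}[Opportunistic sum capacity for global CSIRT; {\cite[Ths.~6, 7]{VKSV}}]\label{th:qs-global}
For independent or fully correlated states, $(R,\{\Delta R(\mathbf{b})\})$ is achievable if, and only if,
\begin{equation}\label{eq:G1}
R+\Delta R(\mathbf{b})\le C_{\mathbf{b}}
\end{equation}
for every state $\mathbf{b}$ of positive probability.
\end{theorem}
\begin{IEEEproof}
The converse is in Appendix~\ref{app:qs-conv}, and achievability is in Appendix~\ref{app:qs-global}.
\end{IEEEproof}

\subsection{Ergodic Channel}

The next theorem allows any joint law $p_{\mathbf{b}}=\Pr\{\mathbf{B}_k=\mathbf{b}\}$ whose two marginals are Bernoulli with parameter $p$. In particular, $p_{01}=p_{10}$.

\begin{theorem}[Sum capacity for global CSIRT]\label{th:erg-global}
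The ergodic sum capacity is
\begin{equation}\label{eq:G2}
C=\min\bigl\{2n_d,\ \ 2(1-p)n_d+p\sigma,\ \ 2p_{00}n_d+(p_{01}+p_{10})\sigma+2p_{11}e\bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:erg-global}.
\end{IEEEproof}

\subsubsection{Independent Case}

The last two terms of \eqref{eq:G2} are the converse bounds of \cite[Th.~8]{VKSV}. For $\alpha\le2$, the first term is redundant. With $R_0=2(1-p)^2n_d+p(2-p)\sigma$, we can then write
\begin{equation}\label{eq:G3}
C=R_0+\min\bigl\{p(1-p)(2n_d-\sigma),\ p^2(2e-\sigma)\bigr\}.
\end{equation}
Table~\ref{tab:compare} puts the achievable rates of \cite[Th.~9]{VKSV} in the same form, where $p_{\min}=\min\{p(1-p),p^2\}$. For VWI and WI, they equal \eqref{eq:G3}. For MI and SI, they equal $R_0+p_{\min}\min\{2n_d-\sigma,2e-\sigma\}$, which is at most \eqref{eq:G3}. Hence Theorem~\ref{th:erg-global} implies \cite[Th.~9]{VKSV}. It is strictly stronger when $\frac23<\alpha<1$ and $\frac12<p<1$, and when $1<\alpha<2$ and $0<p<\frac12$.

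\begin{table}[ht]
\centering
\caption{The rates of \cite[Th.~9]{VKSV} in the notation of \eqref{eq:G3}.}\label{tab:compare}
\begin{tabular}{cccc}
\toprule
\textbf{Regions}&$2n_d-\sigma$&$2e-\sigma$&\textbf{Rate}\\\midrule
VWI, WI&$n_c$&$\le0$&$R_0+p^2(2e-\sigma)$\\
MI&$n_c$&$3n_c-2n_d$&$R_0+p_{\min}(3n_c-2n_d)$\\
SI&$2n_d-n_c$&$n_c$&$R_0+p_{\min}(2n_d-n_c)$\\\bottomrule
\end{tabular}
\end{table}

\subsubsection{Fully Correlated Case}

Here $p_{00}=1-p$ and $p_{11}=p$, so \eqref{eq:G2} becomes $C=2(1-p)n_d+pC_{11}$. We have $C_{11}=2e$ for VWI and WI, and $C_{11}=\sigma$ for MI and SI. This gives \cite[Ths.~10, 11]{VKSV}.

\section{Summary and Conclusions}\label{sec:summary}

Once the states are fixed, the bursty IC is described by the dimensions of four subspaces at each receiver. A count of decodable message pairs and a greedy choice of signal vectors lead to the same bounds in terms of these dimensions. This settles the quasi-static setup at all three levels of CSI and the ergodic setup with global CSIRT. For the ergodic channel with local CSI, we recover Theorems~4 and~5 of \cite{VKSV}, and the gaps between those bounds remain.

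\appendices

\section{Proofs for the Quasi-Static Case}\label{app:qs}

We begin with notation for an arbitrary fixed sequence of states over $N$ channel uses. The channel is then
\begin{equation}
y_i=\mathsf{D}x_i\oplus\mathsf{G}_ix_j,\qquad x_i,y_i\in\mathbb{F}_2^{qN},
\end{equation}
where $\mathsf{D}$ acts as $\mathsf{S}_{n_d}$ in every channel use, and $\mathsf{G}_i$ acts as $b_i\mathsf{S}_{n_c}$ in a channel use with state $(b_1,b_2)$. At receiver $i$, define the desired, interference, and private spaces
\begin{equation}
\mathcal{A}=\operatorname{im}\mathsf{D},\qquad \mathcal{I}_i=\operatorname{im}\mathsf{G}_i,\qquad \mathcal{P}_i=\mathsf{D}(\ker\mathsf{G}_j),
\end{equation}
and the dimensions
\begin{equation}
a=\dim\mathcal{A},\quad \pi_i=\dim\mathcal{P}_i,\quad \varepsilon_i=\dim(\mathcal{P}_i+\mathcal{I}_i),\quad \rho_i=\dim(\mathcal{A}+\mathcal{I}_i).
\end{equation}
In one channel use, the three spaces consist of the lowest $n_d$, $b_in_c$, and $(n_d-b_jn_c)^+$ levels, respectively. Dimensions add over channel uses, so $a=Nn_d$, and the other dimensions are sums of the entries of Table~\ref{tab:dim}. The entries for user 2 are obtained by exchanging the states $01$ and $10$.

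\begin{table}[ht]
\centering
\caption{Contribution of one channel use in state $b_1b_2$.}\label{tab:dim}
\begin{tabular}{ccccc}
\toprule
&$00$&$01$&$10$&$11$\\\midrule
$\pi_1$&$n_d$&$(n_d-n_c)^+$&$n_d$&$(n_d-n_c)^+$\\
$\varepsilon_1$&$n_d$&$(n_d-n_c)^+$&$q$&$e$\\
$\rho_1$&$n_d$&$n_d$&$q$&$q$\\\midrule
$\rho_1+\pi_2$&$2n_d$&$2n_d$&$\sigma$&$\sigma$\\
$\varepsilon_1+\varepsilon_2$&$2n_d$&$\sigma$&$\sigma$&$2e$\\\bottomrule
\end{tabular}
\end{table}

Put $\Lambda=\min\{2a,\ \rho_1+\pi_2,\ \varepsilon_1+\varepsilon_2\}$. If the state is constantly $\mathbf{b}$, then $\Lambda=NC_{\mathbf{b}}$.

\begin{lemma}[Counting bound]\label{lem:count}
Fix the states. Let the users send independent uniform messages from sets of sizes $M_1$ and $M_2$, with arbitrary encoding and decoding functions. The probability $P_c$ that both receivers decode correctly satisfies
\begin{equation}\label{eq:count}
P_c\le\frac{2^a}{M_i}\ \ (i=1,2),\qquad P_c\le\frac{2^{\rho_1+\pi_2}}{M_1M_2},\qquad P_c^2\le\frac{2^{\varepsilon_1+\varepsilon_2}}{M_1M_2}.
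\end{equation}
In particular, $P_c^2\le2^{\Lambda}/(M_1M_2)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

Call a state sequence \emph{balanced} if the states $01$ and $10$ occur equally often. The dimensions then do not depend on the user, and we drop their subscripts.

\begin{lemma}[Greedy code]\label{lem:code}
Fix a balanced state sequence and integers $\ell_1,\ell_2$ with
\begin{equation}\label{eq:hyp}
0\le\ell_i\le\min\{a,\varepsilon\},\qquad \ell_1+\ell_2\le\rho+\pi .
\end{equation}
There are linear encoders with which user $i$ sends $t_i=\min\{a,\ \rho+\pi-\ell_j\}$ bits, such that the first $\ell_i$ bits can be recovered from $\mathsf{D}x_i\oplus\mathsf{G}_ix_j$, and all $t_i$ bits can be recovered from $\mathsf{D}x_i$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

For the constant state $11$, we have $a=Nn_d$, $\varepsilon=Ne$, and $\rho+\pi=N\sigma$. The resulting code can be used in every state: receiver $i$ obtains $\ell_i$ bits if $B_i=1$ and $t_i$ bits if $B_i=0$.

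\subsection{Converse Proof of Theorems~\ref{th:worst}, \ref{th:qs-local}, and~\ref{th:qs-global}}\label{app:qs-conv}

Let $\mathbf{b}$ be a state of positive probability, let $v_i$ be the CSI of receiver $i$ in that state, and put $r_i=R_i+\Delta R_i(v_i)$. Condition on $\mathbf{B}=\mathbf{b}$ and on all messages other than $W_i$ and $\Delta W_i(v_i)$, $i=1,2$. At every level of CSI, this leaves a code to which Lemma~\ref{lem:count} applies, with $M_i\ge2^{Nr_i-2}$. Average the resulting bounds on $P_c$ over the messages that were fixed. The probability that both receivers succeed in state $\mathbf{b}$ then decays exponentially in $N$ unless
\begin{equation}\label{eq:state}
r_1\le n_d,\qquad r_2\le n_d,\qquad r_1+r_2\le C_{\mathbf{b}}.
\end{equation}
For achievable rates this probability tends to one, so \eqref{eq:state} holds.

This proves the converse of Theorem~\ref{th:qs-global}. It proves that of Theorem~\ref{th:worst} by taking $\mathbf{b}=00$ if $p=0$ and $\mathbf{b}=11$ if $p>0$. For Theorem~\ref{th:qs-local} with independent states, state $11$ gives \eqref{eq:L1}, state $00$ gives \eqref{eq:L2} and \eqref{eq:L4}, and states $01$ and $10$ give \eqref{eq:L3}.

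Finally, under local CSIR the error probability of receiver $i$ depends only on $b_i$. A code that is reliable in states $00$ and $11$ is therefore also reliable in states $01$ and $10$. This covers the fully correlated case.

\subsection{Achievability Proof of Theorems~\ref{th:worst} and~\ref{th:qs-local}}\label{app:qs-local}

Write $\Delta_i=\Delta R_i(0)$ and assume \eqref{eq:L1}--\eqref{eq:L4}. We first split $R=R_1+R_2$ so that
\begin{equation}\label{eq:split}
0\le R_i\le\min\{e,\ n_d-\Delta_i\}.
\end{equation}
This is possible because the two upper limits are nonnegative by \eqref{eq:L4}, and their sum
\[
\min\{2e,\ \ n_d+e-\Delta_1,\ \ n_d+e-\Delta_2,\ \ 2n_d-\Delta_1-\Delta_2\}
\]
is at least $R$ by \eqref{eq:sigma} and \eqref{eq:L1}--\eqref{eq:L3}.

Apply Lemma~\ref{lem:code} to the constant state $11$ with $\ell_i=\lfloor NR_i\rfloor$. Condition \eqref{eq:hyp} follows from \eqref{eq:split} and \eqref{eq:L3}. The same two inequalities give
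\[
t_i\ge N\min\{n_d,\ \sigma-R_j\}\ge N(R_i+\Delta_i).
\]
We can thus place $W_i$ in the first $\ell_i$ bits and $\Delta W_i(0)$ in the remaining ones. This proves Theorem~\ref{th:qs-local}.

The choice $R=C_{11}$ and $\Delta_1=\Delta_2=0$ proves Theorem~\ref{th:worst} for $p>0$. For $p=0$, each user sends $n_d$ uncoded bits per channel use.

\subsection{Achievability Proof of Theorem~\ref{th:qs-global}}\label{app:qs-global}

For $p=0$, uncoded transmission suffices. For $p>0$, \eqref{eq:G1} gives $R\le C_{11}$, and we put $R_1=R_2=R/2$. It is enough to find, for each state $\mathbf{b}$, a code of sum rate $C_{\mathbf{b}}$ that gives each user a rate of at least $C_{11}/2$. Such a code carries both worst-case messages and leaves a total rate of $C_{\mathbf{b}}-R$ for the opportunistic ones.

In state $00$, we transmit uncoded. In the other states, we repeatedly use the code of Lemma~\ref{lem:code} for two channel uses in state $11$, with $\ell_1=\ell_2=C_{11}$. A receiver with interference obtains the rate $C_{11}/2$. A receiver without interference obtains $\min\{n_d,\sigma-C_{11}/2\}\ge C_{11}/2$. The sum rate is therefore $C_{11}$ in state $11$. In states $01$ and $10$, it is
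\begin{equation}\label{eq:Z}
\min\bigl\{n_d+\tfrac12C_{11},\ \sigma\bigr\}=\min\bigl\{2n_d,\ n_d+\tfrac12\sigma,\ n_d+e,\ \sigma\bigr\}=C_{01},
\end{equation}
because $n_d+\frac12\sigma$ is the average of $2n_d$ and $\sigma$, and $n_d+e\ge\sigma$.

\section{Proofs for the Ergodic Case}\label{app:erg}

\subsection{Proof of Theorem~\ref{th:erg-global}}\label{app:erg-global}

Let $C^*$ denote the right-hand side of \eqref{eq:G2}. By Table~\ref{tab:dim} and the law of large numbers, $\Lambda/N\to C^*$ in probability. Given $\mathbf{B}^K$, Lemma~\ref{lem:count} applies with $M_1M_2\ge2^{NR-2}$. If $R>C^*$, the conditional probability of correct decoding therefore tends to zero in probability, and so does its mean. This proves the converse.

For achievability, fix $\delta>0$ and put $K_{\mathbf{b}}=\lfloor K(p_{\mathbf{b}}-\delta)^+\rfloor$. With probability tending to one, each state $\mathbf{b}$ occurs in at least $K_{\mathbf{b}}$ blocks. In that event, the nodes use the first $K_{\mathbf{b}}$ blocks of each state and ignore the others. The selected sequence is balanced because $p_{01}=p_{10}$, and its value $\Lambda'=\min\{2a,\rho+\pi,2\varepsilon\}$ depends only on the numbers $K_{\mathbf{b}}$. Lemma~\ref{lem:code} with $\ell_1=\ell_2=\lfloor\Lambda'/2\rfloor$ delivers at least $\Lambda'-1$ bits in total without error. Letting $K\to\infty$ and then $\delta\to0$ gives $\Lambda'/N\to C^*$.

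\subsection{Proof of Theorem~\ref{th:erg-conv}}\label{app:erg-conv}

Under local CSIR, the error probability of receiver $i$ depends only on the law of $B_i^K$. We may therefore couple the two states as we wish, an observation that goes back to Sato \cite{Sato}. As in \cite{MWD}, we make them overlap as little as possible:
\[
p_{11}=(2p-1)^+,\qquad p_{01}=p_{10}=\min\{p,1-p\},\qquad p_{00}=(1-2p)^+.
\]
A code for local CSIR is also a code for global CSIRT, and the third term of \eqref{eq:G2} for this law is \eqref{eq:E2}.

For \eqref{eq:E1}, we have no new argument and include the one of \cite{WSDV,VKSV} in condensed form. By the preceding observation, it suffices to treat local CSIRT with independent states. Put $Z_k=\mathsf{S}_{n_c}X_{2,k}$. The sequence $Z^K$ is independent of $(W_1,B_1^K)$. Hence, by the chain rule and because conditioning reduces entropy,
\[
H(Y_1^K|W_1,B_1^K)=H\bigl(\{B_{1,k}Z_k\}_{k=1}^K\big|B_1^K\bigr)\ge\sum_{k=1}^KH(B_{1,k}Z_k|Z^{k-1},B_1^K)=pH(Z^K).
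\]
Fano's inequality now gives
\begin{align*}
NR_1-o(N)&\le I(W_1;Y_1^K|B_1^K)\le N[(1-p)n_d+pq]-pH(Z^K),\\
NR_2-o(N)&\le I(W_2;Y_2^K|W_1,\mathbf{B}^K)\le H(\mathsf{D}X_2^K)\le H(Z^K)+N(n_d-n_c)^+ .
\end{align*}
Thus $R_1+pR_2\le(1-p)n_d+p\sigma$. Adding the same bound with the users exchanged yields \eqref{eq:E1}.

\subsection{Proof of Theorem~\ref{th:erg-ach}}\label{app:erg-ach}

Since $\alpha\le2$, we have $C_{11}=\min\{\sigma,2e\}$, and \eqref{eq:sigma} gives $0\le2(\sigma-n_d)\le C_{11}$. Let $r$ be an integer with $2(\sigma-n_d)\le r\le C_{11}$. In every channel use, apply the code of Lemma~\ref{lem:code} for a single use in state $11$, with $\ell_1=\lfloor r/2\rfloor$ and $\ell_2=\lceil r/2\rceil$. Condition \eqref{eq:hyp} holds because $\min\{n_d,e\}$ is an integer not smaller than $r/2$. Moreover, $\ell_j\ge\sigma-n_d$, so $t_i=\sigma-\ell_j$.

Each user thus has $\ell_i$ bits that always arrive and $\sigma-r$ bits that arrive when $B_{i,k}=0$. As in \cite{MWD,VKSV}, we protect the latter by an erasure code. Across blocks, each of their positions forms a memoryless binary erasure channel with erasure probability $p$, whose capacity is $1-p$ \cite[Sec.~7.1.5]{CT}. The sum rate is
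\[
r+2(1-p)(\sigma-r)=2(1-p)\sigma+(2p-1)r .
\]
Taking $r=2(\sigma-n_d)$ for $p\le\frac12$ and $r=C_{11}$ for $p>\frac12$ gives \eqref{eq:E3}.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

Let $x_i(w_i)$ be the codewords, and let $z_i(w_i)=\mathsf{G}_jx_i(w_i)$ be the interference caused by user $i$. Let $\mathcal{C}$ be the set of message pairs that both receivers decode correctly, so that $P_c=|\mathcal{C}|/(M_1M_2)$. We use two observations.
\begin{itemize}
\item[(O1)] If receiver $i$ decodes correctly, then $y_i$ determines $w_i$, and hence also the interference $y_i\oplus\mathsf{D}x_i(w_i)$.
\item[(O2)] The value of $z_i$ confines $x_i$ to one coset of $\ker\mathsf{G}_j$, and hence $\mathsf{D}x_i$ to one coset of $\mathcal{P}_i$.
\end{itemize}

\emph{First bound.} For fixed $w_j$, the output $y_i$ takes at most $2^a$ values. Hence $|\mathcal{C}|\le2^aM_j$.

\emph{Second bound.} For a pair in $\mathcal{C}$, the output $y_1$ takes one of at most $2^{\rho_1}$ values. By (O1), it determines $w_1$ and $z_2$. By (O2), this leaves at most $2^{\pi_2}$ values for $y_2=\mathsf{D}x_2\oplus z_1(w_1)$, and $y_2$ determines $w_2$. Hence $|\mathcal{C}|\le2^{\rho_1+\pi_2}$.

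\emph{Third bound.} For $u_1\in\mathcal{I}_2$ and $u_2\in\mathcal{I}_1$, let $f_i(u_1,u_2)$ be the number of messages $w_i$ that satisfy $z_i(w_i)=u_i$ and are decoded correctly from $\mathsf{D}x_i(w_i)\oplus u_j$. Sorting the pairs in $\mathcal{C}$ by the interference they cause gives
\begin{equation}\label{eq:inner}
|\mathcal{C}|=\sum_{u_1,u_2}f_1(u_1,u_2)f_2(u_1,u_2).
\end{equation}
Fix $u_1$. The pairs $(w_1,u_2)$ counted by $\sum_{u_2}f_1(u_1,u_2)$ produce distinct outputs by (O1). By (O2), these outputs lie in one coset of $\mathcal{P}_1+\mathcal{I}_1$. The sum is therefore at most $2^{\varepsilon_1}$. Each of its terms is at most the number $\mu(u_1)$ of messages with $z_1(w_1)=u_1$, so
\[
\sum_{u_1,u_2}f_1(u_1,u_2)^2\le\sum_{u_1}\mu(u_1)\,2^{\varepsilon_1}=M_12^{\varepsilon_1}.
\]
In the same way, $\sum f_2^2\le M_22^{\varepsilon_2}$. The Cauchy--Schwarz inequality applied to \eqref{eq:inner} gives $|\mathcal{C}|^2\le M_1M_22^{\varepsilon_1+\varepsilon_2}$, which is the third bound.

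The last claim of the lemma follows by multiplying the first bound for $i=1$ and $i=2$, and by using $P_c^2\le P_c$ in the second.

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

We construct a subspace $\mathcal{T}_i$ of inputs for each user. At receiver $i$, write
\[
\mathcal{E}_i=\mathsf{D}\mathcal{T}_i,\qquad \mathcal{J}_i=\mathsf{G}_i\mathcal{T}_j,\qquad \mathcal{F}_i=\mathcal{E}_i+\mathcal{J}_i
\]
for the desired signals, the interfering signals, and their sum. All three lie in the output space $\mathcal{Y}_i=\mathcal{A}+\mathcal{I}_i$, which has dimension $\rho$.

\emph{Construction.} Start with $\mathcal{T}_i=\ker\mathsf{G}_j$, so that $\mathcal{E}_i=\mathcal{F}_i=\mathcal{P}_i$ and $\mathcal{J}_i=\{0\}$. Then adjoin $\rho-\ell_j$ vectors to $\mathcal{T}_i$ for $i=1,2$, one at a time and in any order. This number is nonnegative because $\ell_j\le a\le\rho$. A vector $x$ adjoined to $\mathcal{T}_i$ must obey two rules, which refer to the current spaces:
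\begin{itemize}
\item[(a)] $\mathsf{D}x$ lies outside each of $\mathcal{E}_i\subseteq\mathcal{F}_i\subseteq\mathcal{F}_i+\mathcal{I}_i$ that does not contain $\mathcal{A}$;
\item[(b)] $\mathsf{G}_jx$ lies outside each of $\mathcal{F}_j\subseteq\mathcal{F}_j+\mathcal{A}$ that does not contain $\mathcal{I}_j$.
\end{itemize}
The spaces in each rule are nested, so the vectors that violate it form a proper subspace of $\mathbb{F}_2^{qN}$ or the empty set. Two proper subspaces never cover a vector space. Indeed, this is clear if one contains the other. Otherwise, take from each a vector that is not in the other; their sum lies in neither. A valid $x$ therefore always exists.

\emph{At the end, $\mathcal{F}_i=\mathcal{Y}_i$.} The space $\mathcal{F}_i+\mathcal{I}_i$ starts with dimension $\varepsilon$. By (a), each of the $\rho-\ell_j\ge\rho-\varepsilon$ vectors of user $i$ enlarges it, unless it already equals $\mathcal{Y}_i$. Likewise, $\mathcal{F}_i+\mathcal{A}$ starts with dimension $a$. By (b), each of the $\rho-\ell_i\ge\rho-a$ vectors of user $j$ enlarges it, unless it already equals $\mathcal{Y}_i$. At the end we thus have
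\[
\mathcal{F}_i+\mathcal{I}_i=\mathcal{F}_i+\mathcal{A}=\mathcal{Y}_i .
\]
If the final $\mathcal{F}_i$ contains $\mathcal{A}$ or $\mathcal{I}_i$, this proves the claim. If it contains neither, then every adjoined vector has enlarged $\mathcal{F}_i$. In that case $\dim\mathcal{F}_i\ge\pi+2\rho-\ell_1-\ell_2\ge\rho$, and the claim holds again.

\emph{The code.} By (a), each vector of user $i$ raises $\dim\mathcal{E}_i$ by one until $\mathcal{E}_i=\mathcal{A}$. Hence $\dim\mathcal{E}_i=\min\{a,\pi+\rho-\ell_j\}=t_i$. Only $\rho-\ell_i$ vectors were adjoined to $\mathcal{T}_j$, so $\dim\mathcal{J}_i\le\rho-\ell_i$. Since $\mathcal{E}_i+\mathcal{J}_i=\mathcal{Y}_i$, it follows that
\[
\dim\mathcal{E}_i-\dim(\mathcal{E}_i\cap\mathcal{J}_i)=\rho-\dim\mathcal{J}_i\ge\ell_i .
\]
Choose a basis of $\mathcal{E}_i$ whose last vectors form a basis of $\mathcal{E}_i\cap\mathcal{J}_i$, and choose a preimage in $\mathcal{T}_i$ of each basis vector. User $i$ transmits the linear combination of these preimages whose coefficients are its $t_i$ bits. The signal $\mathsf{D}x_i$ determines all the coefficients. Reducing $\mathsf{D}x_i\oplus\mathsf{G}_ix_j$ modulo $\mathcal{J}_i$ removes the interference and the last basis vectors. The other basis vectors, of which there are at least $\ell_i$, remain linearly independent. The first $\ell_i$ bits are therefore recovered, which completes the proof.

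\end{document}
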